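\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bK}{{\mathbf{K}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\bS}{{\mathbf{S}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\bU}{{\mathbf{U}}}
\newcommand{\bX}{{\mathbf{X}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\Ind}{{\operatorname{Ind}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\mh}{{\operatorname{mh}}}
\newcommand{\St}{{\operatorname{St}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\SU}{{\operatorname{SU}}}
\newcommand{\GU}{{\operatorname{GU}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\PSL}{{\operatorname{L}}}
\newcommand{\PSU}{{\operatorname{U}}}
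\newcommand{\tw}[1]{{}^#1\!}
\let\al=\alpha
\let\bt=\beta
\let\ga=\gamma
\let\la=\lambda
\let\eps=\epsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{conjA}{Conjecture}

\begin{document}

\title[Minimal positive heights]{Minimal positive heights in blocks of\\[4pt]
 quasi-simple groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brunat and Malle established the Eaton--Moret\'o conjecture for principal
blocks of quasi-simple groups, for groups of Lie type in defining
characteristic, for unipotent blocks of exceptional groups, and for covering
groups of symmetric and alternating groups. We give a shorter proof of their
theorem. In defining characteristic, the argument behind a congruence of Green,
Lehrer and Lusztig carries a bound on character degrees from the Sylow subgroup
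to the whole group. In cross characteristic, both sides of the conjecture are
obtained from the relative Weyl group, for all primes together.
\end{abstract}

\maketitle

\section{Introduction}   \label{sec:intro}

Let $B$ be a $p$-block of a finite group and $D$ a defect group of $B$. We
denote by $\mh(B)$ the least positive height occurring in $\Irr(B)$, and by
$p^{\mh(D)}$ the least degree of a non-linear irreducible character of $D$.
Either invariant is $\infty$ if there is no such character. Brauer's height
zero conjecture, now a theorem \cite{KM13,MNST,Ru25}, says that the two are
infinite simultaneously. The following refinement was put forward in
\cite{EM14}.

\begin{conjA}[Eaton--Moret\'o]
 \emph{The equality $\mh(B)=\mh(D)$ always holds.}
\end{conjA}

Much of the evidence for it rests on a theorem of Brunat and Malle
\cite{BM15}, which we reprove here.

\begin{thm}   \label{thm:main}
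 We have $\mh(B)=\mh(D)$ whenever $B$ is
 \begin{enumerate}[\rm(1)]
  \item the principal block of a quasi-simple group;
  \item a $p$-block of a quasi-simple group of Lie type in characteristic~$p$;
  \item a unipotent block of a quasi-simple group of exceptional Lie type; or
  \item a block of a covering group of an alternating or symmetric group.
 \end{enumerate}
\end{thm}

The four parts are Theorems~\ref{thm:B0}, \ref{thm:def}, \ref{thm:cross}
and~\ref{thm:alt}. The result has been extended in \cite{FLZ,MS}, and it enters
the recent proof of $\mh(B)\le\mh(D)$ for principal blocks of arbitrary finite
groups \cite{AGNS}. We use no result of \cite{BM15}.

The main simplification is in defining characteristic. In \cite{BM15} the two
invariants are computed separately: $\mh(B)$ from Jordan decomposition and the
degrees of all unipotent characters, and $\mh(D)$ from a case analysis of
subgroups of rank two, supported by several generic character tables. We
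observe that the argument of Green, Lehrer and Lusztig \cite{GLL} on character
degrees modulo $p$ also works modulo higher powers of $p$, so that the lower
bound for $B$ follows from the one for $D$. The latter is obtained by counting
the conjugates of a linear character, in the spirit of Landazuri and Seitz
\cite{LS74}. One Lusztig induced character then gives the upper bound in every
block.

In cross characteristic we keep the idea from \cite{BM15} of passing to the
relative Weyl group, in the form it takes in \cite[\S2]{KM17} and
\cite[\S5]{MS}. These two papers contain versions of the first step in the
proof of Proposition~\ref{prop:B}, and \cite{KM17} contains the $3$-element we
use in type $E_6$. We apply the idea once, to all primes and all the blocks in
question, and we use it for the defect groups as well. This replaces the lists
of unipotent characters and of overgroups of Sylow subgroups in \cite{BM15}.
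Some input remains case by case. As in \cite{BM15}, we quote the finite
verification for sporadic groups, known data on the Suzuki and Ree groups, the
classification of unipotent blocks, and a few explicit degrees.

\medskip
Throughout, $\nu$ is the $p$-adic valuation. A block of a quasi-simple group
$S$ of Lie type is \emph{unipotent} if it contains the inflation of a unipotent
character of $S/Z(S)$. We need the following facts about a finite group $G$;
for (F2) and (F3) see \cite[Ch.~9]{Nav}.

\begin{enumerate}[(F1)]
\item If $D$ is abelian, then $\mh(B)=\infty$ \cite[Thm.~1.1]{KM13}. So only
 blocks with non-abelian defect groups need attention.
\item If $B$ covers the block $b$ of a normal subgroup of $p'$-index, then $B$
 and $b$ have a common defect group and the same set of heights.
\item Let $Z\le Z(G)$. If $Z$ is a $p'$-group, each block of $G/Z$ is a block
 of $G$, with isomorphic defect groups. If $Z$ is a $p$-group, each block $B$
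 of $G$ dominates a unique block $\bar B$ of $G/Z$, with defect group $D/Z$,
 and inflation preserves heights. Thus $\mh(\bar B)=\mh(D/Z)=1$ implies
 $\mh(B)=\mh(D)=1$.
\item If $D$ is non-abelian with an abelian subgroup of index $p$, then
 $\mh(D)=1$. If moreover $p=2$ and this subgroup is cyclic, then $\mh(B)=1$.
 The latter is due to Brauer and Olsson, unless $D$ is a modular group, in
 which case $B$ is nilpotent; see \cite[Thm.~8.1]{Sam}.
\item If $G$ is perfect and $\chi\in\Irr(G)$ is non-trivial on $O_p(Z(G))$,
 then the restriction of $\chi$ to a Sylow $p$-subgroup has no linear
 constituent. Indeed, such a constituent would induce to a character of $G$
 with non-trivial determinant.
\end{enumerate}

\section{Alternating groups}   \label{sec:alt}

For a tuple $\bmu$ of partitions of total size $w$, let $f(\bmu)$ be the
integer $w!/\prod h$, where $h$ runs over all hook lengths of $\bmu$. If
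$\la\vdash n$ has $p$-weight $w$ and $p$-quotient $\bmu$, then the hook lengths
of $\la$ divisible by $p$ are the numbers $ph$ (see \cite[\S3]{Ol93}). Since
$\nu((pw)!)=w+\nu(w!)$, we get
\begin{equation}   \label{eq:hook}
  \nu(f(\la))=\nu\big(n!/(pw)!\big)+\nu(f(\bmu)).
\end{equation}
The next lemma will also be needed for relative Weyl groups.

\begin{lem}   \label{lem:Sn}
 Let $n\ge p$.
 \begin{enumerate}[\rm(a)]
  \item Some $\la\vdash n$ has $\nu(f(\la))=1$, unless $(p,n)$ is $(2,2)$,
   $(3,3)$ or $(3,6)$. In these three cases the pair $\bmu=((n-1),(1))$ has
   $\nu(f(\bmu))=1$.
  \item A Sylow $p$-subgroup $P_n$ of $\fS_n$ is abelian if $n<p^2$, and has
   $\mh(P_n)=1$ otherwise.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) The second claim holds as $f(\bmu)=n$. For the first, write $n=pw+r$ with
$0\le r<p$. If $w\ge p$, induction provides a pair of partitions, hence a
$p$-tuple $\bmu$, of size $w$ with $\nu(f(\bmu))=1$. By~\eqref{eq:hook} we may
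take $\la$ with core $(r)$ and quotient $\bmu$. If $w<p$, then outside the
three exceptions there is a $p$-core of size $p+r$, namely $(r+1,1^{p-1})$ for
$r>0$, and $(p-2,2)$ for $r=0$ and $p\ge5$. Any $\la\vdash n$ with this core
has weight $w-1$, so $\nu(f(\la))=\nu(pw)=1$ by~\eqref{eq:hook}.

(b) The group $P_n$ is a direct product of iterated wreath products of copies
of $C_p$. It is abelian for $n<p^2$ and otherwise maps onto $C_p\wr C_p$, to
which (F4) applies.
\end{proof}

\begin{thm}   \label{thm:alt}
 Let $G$ be $\fS_n$, $\fA_n$ or a covering group of one of them. Every
 $p$-block $B$ of $G$ with non-abelian defect group $D$ satisfies
 $\mh(B)=\mh(D)=1$.
\end{thm}

\begin{proof}
We use the description of blocks in \cite[\S\S11--13]{Ol93}. A block of $\fS_n$
of weight $w$ has defect group $P_{pw}$, and its characters are labelled by
their $p$-quotients $\bmu$, which run over all $p$-tuples of size $w$.
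By~\eqref{eq:hook} the height of such a character is $\nu(f(\bmu))$. As
$P_{pw}$ is non-abelian exactly when $w\ge p$, Lemma~\ref{lem:Sn} gives the
claim for $\fS_n$, as in \cite[Thm.~4.3]{EM14}.

Let $p$ be odd. A spin block of weight $w>0$ of a double cover of $\fS_n$ also
has defect group isomorphic to $P_{pw}$. Every tuple
$(\mu^0,\ldots,\mu^{(p-1)/2})$ of size $w$ with $\mu^0$ strict occurs as the
bar quotient of one of its characters. Up to a power of~$2$, the degree of a
spin character is $n!$ divided by the product of its bar lengths. Those
divisible by $p$ are $p$ times the bar lengths of $\mu^0$ and the hook lengths
of the other $\mu^i$ \cite[\S4]{Ol93}. So if $\mu^0$ is $\emptyset$ or $(1)$,
the height is again $\nu(f(\bmu))$, and Lemma~\ref{lem:Sn} applies. By (F2) the
claim follows for $\fA_n$ and its double cover.

Let $p=2$. A block of $\fS_n$ of weight $w\ge1$ covers a single block $b$ of
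$\fA_n$, with defect group $E=P_{2w}\cap\fA_n$. Suppose that $w\ge3$, and
choose $\mu\vdash w$ with $\nu(f(\mu))=1$. The partition with quotient
$(\mu,\emptyset)$ is not self-conjugate, so its character restricts to an
irreducible character of height one in $b$. The group $E$ is dihedral of
order~$8$ if $w=3$. For $w\ge4$ it maps onto the top group of
$P_{2w}=C_2\wr P_w$. Thus $\mh(b)=\mh(E)=1$. By (F3) this settles the double
covers, except for $\fS_n$ with $w\le1$ and $\fA_n$ with $w\le2$. There all
defect groups have order at most~$8$, also in the double covers, and (F4)
applies.

Finally let $G$ be a $3$-fold or $6$-fold cover of $\fA_6$ or $\fA_7$. Its
Sylow $p$-subgroups are cyclic for $p\ge5$. For $p=2$ they are dihedral or
generalised quaternion, and we use (F4). For $p=3$ they have order $27$, so $D$
is a Sylow subgroup and $\mh(D)=1$. Some $\chi\in\Irr(B)$ is non-trivial on
$O_3(Z(G))$, and it has positive height by (F5). Its height is one, because
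heights in a block of defect $d\ge2$ are at most $d-2$ \cite{BF59}.
\end{proof}

\section{Groups of Lie type: defining characteristic}   \label{sec:def}

Let $\bG$ be a simple, simply connected algebraic group in characteristic $p$,
not of type $A_1$, and $F$ a Steinberg endomorphism such that $G=\bG^F$ is
quasi-simple. Either $F$ is a Frobenius map defining an $\FF_q$-structure, or
$G$ is a Suzuki or Ree group $\tw2B_2(q)$, ${}^2G_2(q)$, $\tw2F_4(q)$ with
$q=p^{2f+1}>p$. In the first case we call $p$ \emph{special} if $p=2$ and $\bG$
has type $B_n$, $C_n$, $F_4$ or $G_2$, or if $p=3$ and $\bG$ has type $G_2$;
then $G$ is untwisted and $Z(G)=1$. As in \cite{BM15}, the answer will be the
integer $m\ge1$ given by
$$p^m=\begin{cases}
  \sqrt{q/p}& \text{for the Suzuki and Ree groups},\\
  q/p& \text{if $p$ is special and $q>p$},\\
  q& \text{otherwise}.\end{cases}$$

\subsection{Character degrees of a Sylow subgroup}
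Fix an $F$-stable maximal torus $\bT$ in an $F$-stable Borel subgroup with
unipotent radical $\bU$. Let $\bX_\al=\{x_\al(t)\}$ be the root subgroups and
$\bU_i$ the product of those of height at least $i$. Put $U=\bU^F$, a Sylow
$p$-subgroup of $G$, and $U_i=\bU_i^F$. The quotient $U/U_2$ is abelian.

\begin{lem}   \label{lem:U}
 \begin{enumerate}[\rm(a)]
  \item Assume that $q>p$ if $p$ is special. If $\theta\in\Irr(U)$ is
   non-trivial on $U_2$, then $p^m$ divides $\theta(1)$.
  \item If $F$ is a Frobenius map, then $U$ has a non-linear irreducible
   character of degree at most $q$.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) For the Suzuki and Ree groups we have $U_2=[U,U]$ \cite{Hw73}, and the
degrees of $U$ are known, the least non-linear one being $p^f$; see
\cite[p.~126]{Suz}, \cite[Lemma~5]{Eat} and \cite{HH09}.

So let $F$ be a Frobenius map. Each $\bU_i/\bU_{i+1}$ is a vector space on
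which $F$ acts semilinearly, so $V_i=U_i/U_{i+1}$ is an $\FF_q$-form of it. By
Chevalley's formula, commutation induces $\FF_q$-bilinear maps
$V_1\times V_{i-1}\to V_i$. Take $i\ge2$ maximal with $U_i\not\le\ker\theta$,
and work modulo $U_{i+1}$. Then $V_i$ is central and acts through a linear
character $\la\ne1$.

Suppose that $p$ is not special. Every root of height $i$ is the sum of a
simple root and a root of height $i-1$, and all structure constants are
non-zero modulo $p$. Hence the commutators span $V_i$, and we can choose
$x\in V_1$ and $y\in V_{i-1}$ with $\la([x,y])\ne1$. The preimage $Y$ of
$\FF_qy$ in $U_{i-1}/U_{i+1}$ is normal in $U/U_{i+1}$. It is abelian: for
$i>2$ because $[U_{i-1},U_{i-1}]\le U_{i+1}$, and for $i=2$ because
$[sy,s'y]=ss'[y,y]=0$. Let $\mu$ be a linear constituent of $\theta|_Y$.
Conjugation by a preimage of $tx$, for $t\in\FF_q$, multiplies $\mu$ by the
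character $sy\mapsto\la(\pm st[x,y])$. These $q$ characters are distinct, so
$\theta(1)\ge q$.

Suppose that $p$ is special, and write $X_\al=\bX_\al^F$. Choose a root $\ga$
of height $i$ with $\la|_{X_\ga}\ne1$, and a simple root $\al$ such that
$\ga-\al$ is a root. Let $\bt=\ga-k\al$ be the bottom of the $\al$-string
through $\ga$, so $1\le k\le3$. Any root $a\al+b\bt$ with $b\ge2$ has $a\ge k$,
hence height greater than $i$. This is clear for $k=1$, and for $k\ge2$ the
only candidate is $3\al+2\bt$. So modulo $U_{i+1}$ the group
$Y=X_\bt X_{\bt+\al}\cdots X_\ga$ is abelian and normalised by $X_\al$, and
$x_\al(t)$ conjugates $x_\bt(u)$ to $\prod_{j=0}^kx_{\bt+j\al}(\pm t^ju)$.
Fix a non-trivial character $\psi$ of $\FF_q^+$. A linear constituent $\mu$ of
$\theta|_Y$ satisfies $\mu(x_{\bt+j\al}(u))=\psi(c_ju)$ for certain
$c_j\in\FF_q$ with $c_k\ne0$. Its conjugates under $X_\al$ restrict to $X_\bt$
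as $u\mapsto\psi(ug(t))$, where $g(t)=\sum_j\pm c_jt^j$. This polynomial has
degree $k$, so it takes at least $q/3$ values on $\FF_q$. Thus
$\theta(1)\ge q/3$. Being a power of $p$, the degree is then at least $q/p$.

(b) If $F$ fixes a simple root $\al$, let $O$ be the $F$-orbit of an adjacent
simple root and put $\Psi=\{\al\}\cup O\cup(\al+O)$. Otherwise $G$ has type
$\tw2A_{2n}$, and we put $\Psi=\{\al,\bt,\al+\bt\}$ for the two middle simple
roots $\al,\bt$. The positive roots outside $\Psi$ give an $F$-stable normal
subgroup of $\bU$. The corresponding quotient of $U$ is non-abelian, since the
structure constant of two adjacent simple roots is $\pm1$. In the first case it
has an abelian subgroup of index $q$, and in the second a central subgroup of
index $q^2$. So its character degrees are at most $q$.
\end{proof}

\subsection{From the Sylow subgroup to the group}
Choose a regular embedding $\bG\hookrightarrow\tilde\bG$ and put
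$\tilde G=\tilde\bG^F$ and $\tilde\bT=\bT Z(\tilde\bG)$. As $|\tilde G:G|$ is
prime to $p$, an irreducible character of $\tilde G$ and the constituents of
its restriction to $G$ have the same $p$-part in their degrees.

We recall some facts from \cite[\S10]{DL76} and \cite[\S\S8.1--8.4]{Ca}. We
have $U/U_2=\prod_{i\in I}X_i$, where $I$ is the set of $F$-orbits of simple
roots and each $|X_i|$ is a power of $q$. For $J\subseteq I$, the characters of
$U/U_2$ that are non-trivial on exactly the $X_i$ with $i\in J$ form a single
$\tilde\bT^F$-orbit. Let $\psi_J$ be one of them. Then
$$\Xi=\sum_{J\subseteq I}(-1)^{|J|}\,\Ind_U^{\tilde G}\psi_J$$
is the Alvis--Curtis dual of the Gelfand--Graev character of $\tilde G$. It
involves exactly one irreducible character from each Lusztig series, with
multiplicity $\pm1$, and it has scalar product $1$ with every Deligne--Lusztig
character. For $k=1$ the following is the argument of \cite{GLL}.

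\begin{prop}   \label{prop:cong}
 Suppose that $p^k$ divides $q$ and the degree of every $\theta\in\Irr(U)$ that
 is non-trivial on $U_2$. Then
 $$\chi(1)\equiv\langle\chi,\Xi\rangle\pmod{p^k}\qquad
   \text{for all }\chi\in\Irr(\tilde G).$$
 In particular, every irreducible character of $G$ has degree prime to $p$ or
 divisible by~$p^k$.
\end{prop}

\begin{proof}
Modulo $p^k$, only the constituents of $\chi|_U$ that are trivial on $U_2$
contribute to the degree. Hence
$$\chi(1)\equiv\sum_{J\subseteq I}\langle\chi|_U,\psi_J\rangle
  \prod_{i\in J}(|X_i|-1)\equiv\sum_{J\subseteq I}(-1)^{|J|}
  \langle\chi|_U,\psi_J\rangle=\langle\chi,\Xi\rangle\in\{0,\pm1\}.\qedhere$$
\end{proof}

\begin{lem}   \label{lem:exist}
 Let $F$ be a Frobenius map and assume that $p$ is not special. Then each
 $\zeta\in\Irr(Z(G))$ lies below some $\chi\in\Irr(G)$ with $\chi(1)_p=q$.
\end{lem}

\begin{proof}
The highest root $\al_0$ is $F$-stable, so
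$\bK=\langle\bX_{\al_0},\bX_{-\al_0}\rangle\cong\SL_2$ and the Levi subgroup
$\bL=\tilde\bT\bK$ are $F$-stable. Some root pairs to $1$ with $\al_0^\vee$, so
$\bK\cap Z(G)=1$. Thus $\zeta$ extends to a character $\theta$ of the abelian
group $\bL^F/\bK^F$. Let $\St$ be the Steinberg character of $\bL^F$, and let
$\bT'$ represent the second class of $F$-stable maximal tori of $\bL$. The
virtual character
$$\rho=R_\bL^{\tilde\bG}(\theta\,\St)=\tfrac12\big(
  R_{\tilde\bT}^{\tilde\bG}(\theta)-R_{\bT'}^{\tilde\bG}(\theta)\big)$$
has degree $\pm q\,|\tilde G:\bL^F|_{p'}$ and satisfies
$\langle\rho,\Xi\rangle=0$. Its constituents lie above $\zeta$ and belong to a
single Lusztig series. Since $\Xi$ involves just one character of that series,
it involves no constituent of $\rho$. By Lemma~\ref{lem:U}(a) and
Proposition~\ref{prop:cong}, all constituents of $\rho$ therefore have degree
divisible by $q$. As $\rho(1)_p=q$, one of them has degree not divisible by
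$pq$. Now restrict it to $G$.
\end{proof}

\subsection{The conjecture in defining characteristic}
By \cite{Hum}, a $p$-block of $G$ of positive defect has defect group $U$, and
consists of all irreducible characters other than the Steinberg character that
lie above a given $\zeta\in\Irr(Z(G))$.

\begin{prop}   \label{prop:def}
 Every $p$-block $B$ of $G$ of positive defect has $\mh(B)=\mh(U)=m$.
\end{prop}

\begin{proof}
First let $p$ be special and $q=p$, so that $m=1$. Then $\mh(U)=1$ by
Lemma~\ref{lem:U}(b). The groups $G_2(3)$ and $F_4(2)$ have characters of
degree $78$ and $1326$ respectively \cite{Atl}. For $G\cong\Sp_{2n}(2)$, the
dual group has an element of order $3$ with centraliser
$\GU_2(2)\times\Sp_{2n-4}(2)$. Under Jordan decomposition, the Steinberg
character of the first factor yields a character of $G$ of twice odd degree.
So $\mh(B)=1$.

In all other cases, Lemma~\ref{lem:U}(a) and Proposition~\ref{prop:cong} give
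$\mh(U)\ge m$ and $\mh(B)\ge m$. If $p^m=q$, then equality follows from
Lemmas~\ref{lem:U}(b) and~\ref{lem:exist}. If $p^m<q$, then $Z(G)=1$, and $G$
has a unipotent character of the following degree \cite[\S\S13.8--13.9]{Ca}:
$$\begin{array}{ll@{\qquad}ll}
 B_n,C_n:& \tfrac12q(q^{n-1}+1)(q^n-1)/(q-1),& \tw2B_2:& 2^f(q-1),\\[2pt]
 F_4:& \tfrac12q(q^3+1)^2(q^4+1),& {}^2G_2:& 3^f(q^2-1),\\[2pt]
 G_2:& \tfrac16q(q+1)^2(q^2+q+1),& \tw2F_4:& 2^f(q^2-1)(q^3+1).
\end{array}$$
This degree has $p$-part $p^m$, so $\mh(B)=m$. Moreover the conclusion of
Proposition~\ref{prop:cong} fails for $k=m+1$. So some $\theta\in\Irr(U)$ that
is non-trivial on $U_2$ has degree exactly $p^m$, and $\mh(U)=m$.
\end{proof}

\begin{thm}   \label{thm:def}
 The conjecture holds for every $p$-block $B$ of a quasi-simple group $S$ of
 Lie type in characteristic $p$.
\end{thm}

\begin{proof}
The Tits group is covered by the finite check in \cite[Prop.~3.2]{MS}. The
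covers of $\Sp_4(2)'\cong\fA_6$ fall under Theorem~\ref{thm:alt}. The group
${}^2G_2(3)'\cong\PSL_2(8)$ has abelian Sylow subgroups. For
$G_2(2)'\cong\PSU_3(3)$, all non-principal blocks have defect zero, and the
principal block is dealt with as that of a unitary group, by
Proposition~\ref{prop:def} in characteristic~$3$ and by Section~\ref{sec:cross}
for the other primes.

In every other case $\bar S=S/O_p(Z(S))$ is a quotient of $\SL_2(q)$, or of a
group $G$ as above, by a central $p'$-subgroup \cite[\S6.1]{GLS}. For
$S=\bar S$ we conclude by (F1), (F3) and Proposition~\ref{prop:def}.

Let $S\ne\bar S$. We may assume that $B$ dominates a block of $\bar S$ of
positive defect, since otherwise its defect group is central. If $m=1$, we use
(F3). By the list of exceptional multipliers \cite[Table~6.1.3]{GLS}, this
leaves the covers of $\PSL_2(4)\cong\fA_5$ and $\PSL_2(9)\cong\fA_6$, which are
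in Theorem~\ref{thm:alt}, and those of $\PSL_3(4)$. For the latter it suffices
by (F3) to show that $\mh(B)=\mh(D)=1$ when $S$ is $2.\PSL_3(4)$ or
$6.\PSL_3(4)$, and $B$ is the block of maximal defect above a faithful
character of $O_3(Z(S))$. By \cite{Atl}, $B$ contains a faithful character of
degree $10$ or $6$ respectively, which has height one. By (F5) its restriction
to $D$ has no linear constituent, so it has one of degree~$2$.
\end{proof}

\section{Groups of Lie type: cross characteristic}   \label{sec:cross}

Now let $\bG$ be simple and simply connected in characteristic different from
$p$, with a Frobenius map $F$ defining an $\FF_q$-structure such that
$G=\bG^F$ is quasi-simple. Let $e$ be the order of $q$ modulo $p$, or modulo
$4$ if $p=2$. We put $\eps=1$ if $e=1$ and $\eps=-1$ if $e=2$. A superscript
$1$ or $-1$ on $\SL_n$ or $E_6$ denotes the untwisted or the twisted group.

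\subsection{Unipotent blocks and relative Weyl groups}
Let $B$ be a unipotent $p$-block of $G$, assumed principal if $G$ is classical.
We use three published results.

\medskip\noindent
(U1) \cite[Thm.~A]{En00}, \cite[Thm.~7.12]{KM13}. There is a unipotent
$e$-cuspidal pair $(\bL,\la)$ such that all constituents of $R_\bL^\bG(\la)$
lie in $B$, and $|\bL^F|_p=\la(1)_p|A|$ for $A=Z(\bL)^F_p$. If $B$ is
principal, then $\bL$ is the centraliser of a Sylow $\Phi_e$-torus and $\la=1$.
There is a defect group $D\le N_G(\bL,\la)$ with $D\cap\bL=A$ such that
$Q=D/A$ is a Sylow $p$-subgroup of $W=N_G(\bL,\la)/\bL^F$. (For classical
groups and $p=2$, see \cite[Thm.~4.10.2]{GLS}.)

\medskip\noindent
(U2) \cite[Thms.~3.2, 3.11, 5.24]{BMM}, \cite[Thm.~4.2]{Ma14}. The constituents
$\chi_\phi$ of $R_\bL^\bG(\la)$ are indexed by the $\phi\in\Irr(W)$. The
quotient $\chi_\phi(1)/R_\bL^\bG(\la)(1)$ is the value at $q$ of a rational
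function whose zeros and poles are $0$ or roots of unity, and whose value at
the primitive $e$th roots of unity is $\pm\phi(1)/|W|$. The same holds in every
$e$-split Levi subgroup $\bM\ge\bL$, with relative Weyl group $W_\bM$. Moreover
$R_\bM^\bG$ sends each constituent of $R_\bL^\bM(\la)$ to a linear combination
of the $\chi_\phi$.

\medskip\noindent
(U3) \cite[\S3 and Table~1]{BMM}, \cite[pp.~349--358]{En00}. If $p$ divides
$|W|$, one of the following holds.
\begin{itemize}
\item $G$ is classical and $W$ is $G(d,1,n)$ or $G(d,2,n)$, so it maps onto
 $\fS_n$. Here $d=1$ only for $G=\SL_n^\eps(q)$. If $p$ is odd then $p\nmid d$,
 and if $p=2$ then $W$ is an irreducible Weyl group.
\item $G$ is exceptional and $B$ is principal. Either $e\le2$ and $W$ is a Weyl
 group of exceptional type, or $G=E_8(q)$, $p=5$, $e=4$ and $W=G_{31}$.
\item $B$ is not principal, $e\le2$, and the data are as follows.
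$$\begin{array}{c|ccccc}
 G& E_6^\eps(q)& E_7(q)& E_7(q)& E_8(q)& E_8(q)\\ \hline
 p& 3& 2& 3& 2& 3\\
 \text{type of }\bL& D_4& E_6& D_4& E_6& D_4\\
 W& \fS_3& C_2& W(B_3)& W(G_2)& W(F_4)
\end{array}$$
\end{itemize}

\medskip
Let $\zeta\in\ZZ_p$ be the primitive $e$th root of unity congruent to $q$
modulo $p$, or modulo $4$ if $p=2$. If $\xi$ is zero or a root of unity other
than $\zeta$, then $\nu(\zeta-\xi)\le1/(p-1)<\nu(q-\zeta)$, and so
$\nu(q-\xi)=\nu(\zeta-\xi)$. The rational function in (U2) therefore has the
same valuation at $q$ and at $\zeta$. This gives the known formula
(compare \cite[Cor.~6.3]{Ma14})
\begin{equation}   \label{eq:defect}
  |G|_p/\chi_\phi(1)_p=|A|\,|W|_p/\phi(1)_p.
\end{equation}
Thus $\chi_\phi$ has height $\nu(\phi(1))$.

Fix a $p$-subgroup $Z\le Z(G)$, so $Z\le A$. Let $\bar B$ be the block of $G/Z$
dominated by $B$, with defect group $\bar D=D/Z$. In the next two propositions
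\emph{we assume that $\bar D$ is non-abelian}. Then $Q\ne1$, so (U3) applies.

\begin{prop}   \label{prop:D}
 We have $\mh(\bar D)=1$.
\end{prop}

\begin{proof}
If $|Q|=p$, use (F4).

Suppose that $Q$ is non-abelian. It is a quotient of $\bar D$, so it suffices
to show that $\mh(Q)=1$. For $W=G(d,1,n)$ or $G(d,2,n)$ with $n\ge p^2$ this is
Lemma~\ref{lem:Sn}(b). If $p$ is odd, the remaining $W$ are exceptional. Then
$Q$ has a faithful representation of degree at most $8<p^2$, and a non-linear
constituent of it has degree $p$. If $p=2$, then (F4) deals with the types
$B_2$ and $B_3$. The Weyl groups of types $F_4$, $E_6$, $E_7$, $E_8$ have
subgroups of odd index of types $B_4$, $D_5$, $D_6\times A_1$, $D_8$
respectively, to which Lemma~\ref{lem:Sn}(b) applies as before.

Now suppose that $Q$ is abelian and $|Q|>p$. If $G$ is classical, then $p$ is
odd and $2p\le n<p^2$. By \cite{Wei}, a Sylow $p$-subgroup of the corresponding
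full linear or isometry group is $C\wr P_n$ with $C\ne1$ cyclic. It has
$H=C\wr C_p$ as a proper direct factor. The group $D$ is isomorphic to
$C\wr P_n$, unless $G=\SL_n^\eps(q)$, when it is the kernel of the determinant.
In either case $D$ projects onto $H$, and $Z$ projects into $Z(H)$. As $p$ is
odd, $H/Z(H)$ is non-abelian, and (F4) applies to it.

If $G$ is exceptional, then $(p,W)$ is $(2,W(G_2))$, $(3,W(F_4))$ or
$(5,W(E_8))$. So $Q\cong C_p\times C_p$, $e\le2$ and $Z=1$. Let $\bS$ be the
Sylow $\Phi_e$-torus of $Z(\bL)$. The index of $\bS^F$ in $Z(\bL)^F$ is $1$,
except that it is $q^2+\eps q+1$ for $\tw3D_4(q)$ and $(q+\eps)^2$ for
$E_6^{-\eps}(q)$. It is always prime to $p$. Hence $\Irr(A)\cong X/p^aX$, where
$X$ is the character lattice of $\bS$ and $p^a=(q-\eps)_p\ge3$. As
$\bL=C_\bG(\bS)$, the group $Q$ acts faithfully on $X$. Let $R$ be the kernel
of a non-trivial linear constituent of $X\otimes\CC$, so $|R|=p$. Then $Q$ acts
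non-trivially on the fixed lattice $X^R$. By Minkowski's lemma it still acts
non-trivially on $X^R/p^aX^R$, which embeds in $X/p^aX$. So some
$\theta\in\Irr(A)$ has stabiliser $R$ in $Q$. Since $R$ is cyclic, $\theta$
extends to its inertia group, and an extension induces to an irreducible
character of $D$ of degree $p$.
\end{proof}

\begin{prop}   \label{prop:B}
 We have $\mh(\bar B)=1$.
\end{prop}

\begin{proof}
Unipotent characters are trivial on $Z$. So by~\eqref{eq:defect} we are done if
some $\phi\in\Irr(W)$ has $\nu(\phi(1))=1$. For $W=G(d,1,n)$ or $G(d,2,n)$ with
$n\ge p$, Lemma~\ref{lem:Sn}(a) provides such a character of the quotient
$\fS_n$. In its three exceptional cases the reflection character, of degree
$n$, will do if $d>1$. The Weyl groups of types $G_2$, $F_4$, $E_6$, $E_7$,
$E_8$ have characters of degrees $2$, $6$, $30$, $210$, $210$ respectively, and
$G_{31}$ maps onto $\fS_6$, which has one of degree~$5$. What remains is $p=2$
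with $W=C_2$, and $p=3$ with $W$ one of $\fS_3$, $\fS_6$, $W(G_2)$.

If $p=2$, then $G$ is $\SL_2(q)$, $\SL_3^{-\eps}(q)$ or $E_7(q)$. Here
$Z(\bL)^F$ is cyclic, of order $q-\eps$, $q^2-1$ or $q-\eps$ respectively, and
(F4) applies to $\bar B$.

If $p=3$, then $G$ is one of the five groups in the table below. In the dual
group $\bG^*$ choose a maximal torus on whose cocharacters $F$ acts as
$\eps q$, composed with triality for $\tw3D_4(q)$. We may take $\bL^*$ to be
this torus, or the standard Levi subgroup of type $D_4$ when $G=E_6^\eps(q)$.
Let $y$ be the indicated cocharacter, which is either the minuscule coweight
$\varpi_1^\vee$ or the coroot of the highest root $\al_0$ of $\bG^*$. Its image
is a $\Phi_e$-torus, whose centraliser $\bM^*$ is an $e$-split Levi subgroup
containing $\bL^*$. Let $\bM\ge\bL$ be dual to $\bM^*$.
$$\begin{array}{c|ccccc}
 G& \SL_3^\eps(q)& E_6^\eps(q)& \SL_6^\eps(q)& G_2(q)& \tw3D_4(q)\\ \hline
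 y& \varpi_1^\vee& \varpi_1^\vee& \al_0^\vee& \al_0^\vee& \al_0^\vee\\
 \text{type of }\bM^*& A_1& D_5& A_3& A_1& A_1^3\\
 |W:W_\bM|& 3& 3& 30& 6& 6
\end{array}$$
Put $t=y(\omega)\in\bG^{*F}$, with $\omega$ a primitive cube root of unity. All
roots $\bt$ satisfy $|\langle\bt,y\rangle|\le2$, so $C_{\bG^*}^\circ(t)=\bM^*$.
In fact $C_{\bG^*}(t)=\bM^*$. In type $A_5$ this is clear from the eigenvalues
$\omega,\omega^{-1},1,1,1,1$. In the other types the connected centre of
$\bM^*$ is the image of $y$. An element centralising $t$ acts on this
one-dimensional torus and cannot invert it, so it lies in $\bM^*$.

Let $\hat t$ be the linear character of $\bM^F$ dual to $t$, and $\mu$ the
constituent of $R_\bL^\bM(\la)$ indexed by the trivial character of $W_\bM$.
Then $\chi=\pm R_\bM^\bG(\hat t\mu)$ is irreducible \cite[Thm.~13.25]{DM}. On
$3$-regular elements it agrees with $\pm R_\bM^\bG(\mu)$, so it lies in $B$ by
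(U1) and (U2). By~\eqref{eq:defect} applied to $\bM$,
$$|G|_3/\chi(1)_3=|\bM^F|_3/\mu(1)_3=|A|\,|W_\bM|_3.$$
So $\chi$ has height $\nu(|W:W_\bM|)=1$.

It remains to see that $\hat t$, and hence $\chi$, is trivial on $Z$. If
$y=\al_0^\vee$, then $t$ lies in a root subgroup $\SL_2(q)$, so it lifts to an
$F$-fixed element of the simply connected cover of $\bG^*$, and $\hat t$ is
trivial on $Z(G)$. If $y=\varpi_1^\vee$, then $|Z(G)|=3$ and
$|D|=3(q-\eps)_3^2$. Thus either $Z=1$, or $9$ divides $q-\eps$ because
$\bar D$ is non-abelian. In the latter case $t$ is a cube in $Z(\bM^*)^F$, so
$\hat t$ is the cube of a linear character and is trivial on $Z(G)$.
\end{proof}

\begin{thm}   \label{thm:cross}
 The conjecture holds for the principal blocks of all quasi-simple groups of
 Lie type, and for all unipotent blocks of those of exceptional type.
\end{thm}

\begin{proof}
Let $S$ be such a group. By Theorem~\ref{thm:def} we may assume that $p$ is not
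the defining characteristic. The Tits group and the other three derived groups
listed at the start of its proof are treated in the same way as there.

The blocks in question are trivial on $O_{p'}(Z(S))$, and the exceptional part
of the Schur multiplier is a $p'$-group. So unless $S/Z(S)$ is a Suzuki or Ree
group, (F3) reduces us to the blocks $\bar B$ above. For these the claim
follows from (F1) and Propositions~\ref{prop:D} and~\ref{prop:B}.

The Sylow $p$-subgroups of the Suzuki and Ree groups are abelian, except for
$\tw2F_4(q)$ with $p=3$. There they lie in a subgroup $\SU_3(q)$ and have an
abelian subgroup of index~$3$. Only the principal block has non-abelian defect
groups, and it contains a character of height one \cite[Bem.~2]{Ma90}.
\end{proof}

\subsection{Principal blocks}

\begin{thm}   \label{thm:B0}
 The conjecture holds for the principal block of every quasi-simple group.
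\end{thm}

\begin{proof}
For the sporadic groups and their covering groups this is the finite
verification in \cite[Thm.~D]{EM14} and \cite[Prop.~3.2]{MS}. By the
classification of the finite simple groups, all other cases are contained in
Theorems~\ref{thm:alt} and~\ref{thm:cross}.
\end{proof}

\end{document}
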